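# A short proof of the conductor formula for the Frey hyperelliptic curves $C(z,s)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cazorla García and Villagra Torcomian used cluster pictures to compute the odd conductor exponents of a two-parameter family of Frey hyperelliptic curves, over $\mathbb Q$ and over $\mathbb Q(\zeta_r)^+$. We give a short proof of their full theorem from textbook facts. After a translation of $x$, one of two things happens. Either the defining polynomial is totally ramified, and the conductor is a field discriminant, or a rescaling exhibits a curve with at worst nodal reduction.

## 1. Introduction

Let $r=2g+1\ge5$ be a prime and $\zeta$ a primitive $r$-th root of unity. Put $\omega_j=\zeta^j+\zeta^{-j}$, $K=\mathbb Q(\omega_1)$ and $h(x)=\prod_{j=1}^g(x-\omega_j)$. For integers $z,s$ with $\Delta:=s^2-4z^r\neq0$, let $C=C(z,s)$ be the curve $y^2=F(x)$ of genus $g$, where
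$$
F(x)=(-z)^g\,x\,h\!\left(2-\frac{x^2}{z}\right)+s
=x\prod_{j=1}^g\bigl(x^2+(\omega_j-2)z\bigr)+s\ \in\mathbb Z[x].
$$
The second expression also makes sense for $z=0$. We write $n(C/M)$ for the conductor exponent of the Jacobian of $C$ over a local field $M$.

**Theorem** ([CV]). *Let $q$ be an odd prime, $v$ the $q$-adic valuation, and $\mathfrak q$ a prime of $K$ above $q$. If $q$ divides both $z$ and $s$, assume that*
$$
r\,v(z)>2\,v(s)\qquad\text{and}\qquad r\nmid v(s). \tag{H}
$$
*If $q\nmid r\Delta$, then $C$ has good reduction at $q$. If $q\mid r\Delta$, then the following table holds.*

| Row | Condition | $F$ over $\mathbb Q_q$ | $n(C/\mathbb Q_q)$ | $n(C/K_{\mathfrak q})$ |
|---|---|---|---|---|
| 1 | $q\ne r,\ q\nmid s$ | reducible | $(r-1)/2$ | $(r-1)/2$ |
| 2 | $q\ne r,\ q\mid s$ | irreducible | $r-1$ | $r-1$ |
| 3 | $q=r,\ r\nmid\Delta,\ r^2\mid F(-s)$ | reducible | $r-1$ | $r-1$ |
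| 4 | $q=r,\ r\nmid\Delta,\ r^2\nmid F(-s)$ | irreducible | $r$ | $3(r-1)/2$ |
| 5 | $q=r,\ r\mid\Delta,\ r\mid s$ | irreducible | $2r-1$ | $(r-1)(r+2)/2$ |
| 6 | $q=r,\ r\nmid s,\ v(\Delta)=1$ | irreducible | $(3r-1)/2$ | $(r-1)(r+5)/4$ |
| 7 | $q=r,\ r\nmid s,\ v(\Delta)=2$ | irreducible | $r$ | $3(r-1)/2$ |
| 8 | $q=r,\ r\nmid s,\ v(\Delta)\ge3$ | reducible | $r-1$ | $r-1$ |

This contains both tables of the main theorem of [CV], including their assertions about irreducibility. In [CV], (H) is imposed at every common prime factor of $z$ and $s$, and rows 3 and 4 are distinguished by the reducibility of $F$. We need (H) only at $q$, and the test $r^2\mid F(-s)$ comes out of the proof.

### Previous work

Billerey, Chen, Dieulefait and Freitas [BCDF] computed the conductor of the curve attached to $x^r+y^r=z^p$. Chen and Koutsianas [CK] did the same for $x^p+y^p=z^5$. Azon, Curcó-Iranzo, Khawaja, Maistret and Mocanu [ACKMM] treated the signatures $(r,r,p)$ and $(p,p,r)$ at odd places using the cluster pictures of [DDMM]. Azon [A] treated these signatures with coefficients, combining cluster pictures with real multiplication.

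To my knowledge, the only proof of the Theorem in the generality above is that of [CV]. The sequel [CKV] quotes it and treats further parameters outside (H), again with cluster pictures.

The proof in [CV] solves $F$ by radicals and determines six cluster pictures. It then finds irreducibility criteria, the splitting field and its ramification, and discriminants in towers of fields. Finally it counts inertia orbits of clusters, over $\mathbb Q$ and over $K$, with subcases depending on $r$ modulo $8$. This last step relies on the general conductor formula of [DDMM] and on a theorem of Bisatt.

### What is new

The contribution of this note is a proof that needs none of those steps. It consists of two short local lemmas and one polynomial identity, used with three choices of parameters. It treats $\mathbb Q$ and $K$ together and does not use real multiplication.

The identity comes from de Moivre's classical formula $F(a+b)=a^r+b^r+s$, valid when $ab=z$. In [ACKMM] and [CV], $a+b$ is taken to be a root of $F$, so the ramification of a radical extension has to be analysed. We instead take $a+b\in\mathbb Z_q$ and read the answer from the valuation of $F(a+b)$.

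The individual ingredients have precedents.

- The wild conductor is expressed through the roots of the polynomial in [DDMM, §11].
- The index computation in Lemma 1 is the simplest case of Ore's Newton polygon formula.
- That a ramified twist is semistable in row 8 appears as a corollary in [ACKMM] and [CV]. We check it directly and deduce the conductor from it.
- For $z=1$, the congruence $r^2\mid F(-s)$ and the factorization in Case 2 below occur in Gassert's work on discriminants of number fields [Ga].

## 2. Two local lemmas

Let $M$ be a finite extension of $\mathbb Q_q$, with $q$ odd, and let $v_M$ be its normalized valuation, extended to $\overline M$. Let $I\supset P$ be the inertia and wild inertia groups of $M$. For $u>0$, let $G^u\subset P$ be the ramification groups in the upper numbering. The conductor exponent of a $2$-adic Galois representation $W$ is (see [U])
$$
n(W)=\operatorname{codim}W^I+\int_0^\infty\operatorname{codim}W^{G^u}\,du .
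$$

Let $f\in M[x]$ be monic and separable of degree $r$, with set of roots $R$. Let $C_f$ be the curve $y^2=f(x)$ and $J$ its Jacobian. Let $T$ be the $2$-adic Tate module of $J$, and put $V=T\otimes\mathbb Q_2$. Then $\dim V=r-1$ and $n(C_f/M)=n(V)$.

We use three standard facts.

**(F1)** There is an isomorphism of Galois modules $J[2]\oplus\mathbb F_2\cong\mathbb F_2[R]$. Indeed, the classes $(\gamma,0)-\infty$ for $\gamma\in R$ span $J[2]$, the only relation is that their sum vanishes, and $\#R$ is odd [M, Ch. IIIa, §2].

**(F2)** If $f$ is irreducible and $L=M[x]/(f)$, then $n(\mathbb Q_2[R])=v_M(\mathfrak d_{L/M})$, where $\mathfrak d_{L/M}$ is the discriminant of $L/M$. This is the conductor–discriminant formula [S, Ch. VI, §2].

**(F3)** Call $f$ *nodal* if it has integral coefficients and its reduction has no root of multiplicity greater than $2$. If $f$ is nodal and its reduction has $t\ge0$ double roots, then $I$ acts unipotently on $V$, $P$ acts trivially, and $n(C_f/M)=t$. Indeed, since $q$ and $r$ are odd, the special fibre of the standard model is geometrically integral and its only singularities are $t$ nodes. So $J$ is semistable of toric rank $t$ [BLR, §§9.2, 9.7], and the assertions follow from [Gr, §§2–4].

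**Lemma 1.** *Suppose that $f(x)=\prod_{j=0}^{r-1}(x-\rho_j)+\varepsilon$, with $\rho_j\in\overline M$ and $\varepsilon\in M^\times$. Put $m=v_M(\varepsilon)$. If $r\nmid m$ and $v_M(\rho_j)>m/r$ for all $j$, then $f$ is irreducible over $M$ and*
$$
n(C_f/M)=v_M(\operatorname{disc}f)-(m-1)(r-1).
$$

*Proof.* Let $\theta\in R$, so that $\sum_jv_M(\theta-\rho_j)=m$. If $v_M(\theta)>m/r$, every term of this sum would exceed $m/r$. So $v_M(\theta)\le m/r$, every term equals $v_M(\theta)$, and hence $v_M(\theta)=m/r$. Since $r\nmid m$, the field $L=M(\theta)$ is totally ramified of degree $r$. Thus $f$ is irreducible and $I$ acts transitively on $R$.

For a closed subgroup $H\subset I$, the submodule $T^H$ is saturated in $T$, so $T^H/2T^H$ injects into $J[2]^H$. By (F1),
$$
\dim V^H\le\dim J[2]^H=\#(R/H)-1 .
$$
Equality holds for $H=I$, because the right side is then $0$. Equality also holds for $H=G^u$ with $u>0$: this pro-$q$ group acts on $T$ through a finite group of odd order, so invariants lift from $J[2]$ to $T$ by averaging. For all these $H$ we therefore have
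$$
\operatorname{codim}V^H=r-\#(R/H)=\operatorname{codim}\mathbb Q_2[R]^H .
$$
By (F2), it follows that $n(C_f/M)=v_M(\mathfrak d_{L/M})$.

Let $\varpi$ be a uniformizer of $M$. The elements $\theta^i/\varpi^{\lfloor im/r\rfloor}$, for $0\le i<r$, have valuations $0,\frac1r,\dots,\frac{r-1}r$ in some order. They therefore form an integral basis of $L/M$, and
$$
v_M(\operatorname{disc}f)-v_M(\mathfrak d_{L/M})
=2\sum_{i=0}^{r-1}\Bigl\lfloor\frac{im}r\Bigr\rfloor
=2\sum_{i=0}^{r-1}\Bigl(\frac{im}r-\frac ir\Bigr)=(m-1)(r-1).\qquad\blacksquare
$$

For $\pi\in\overline M^\times$, write $f_\pi(x)=\pi^{-r}f(\pi x)$.

**Lemma 2.** *Let $N/M$ be a finite, at most tamely ramified extension with uniformizer $\pi$. If $f_\pi$ is nodal over $N$, then $n(C_f/M)=r-1$.*

*Proof.* The substitution $(x,y)\mapsto(\pi x,\pi^gy)$ turns $C_f$ into $y^2=\pi f_\pi(x)$. So over $N$ we have $V\cong V'\otimes\chi$, where $V'$ is the representation attached to $C_{f_\pi}$ and $\chi$ is the quadratic character of $N(\sqrt\pi)/N$.

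The group $P$ is also the wild inertia group of $N$. It acts trivially on $V'$ by (F3), and $\chi(P)=1$ because $q$ is odd. So the integral in $n(V)$ vanishes.

Since $\chi$ is ramified, some $\tau$ in the inertia group of $N$ has $\chi(\tau)=-1$. By (F3), $\tau$ is unipotent on $V'$, so its only eigenvalue on $V$ is $-1$. Hence $V^I=0$ and $n(V)=r-1$. $\blacksquare$

The entries "reducible" in the table will all come from the following observation.

**(R)** *If $f_\pi$ is integral and $0$ is a simple root of its reduction, then $f$ has a root in $M$.* Indeed, exactly one root of $f$ has valuation greater than $v_M(\pi)$, so that root is fixed by the Galois group.

## 3. The identity

**Lemma 3.** *If $ab=z$, then*
$$
F(x+a+b)=\prod_{j=0}^{r-1}(x-\rho_j)+\varepsilon,
\qquad \rho_j=(\zeta^j-1)(a-\zeta^{-j}b),
\qquad \varepsilon=F(a+b)=a^r+b^r+s. \tag{1}
$$
*Moreover, $\operatorname{disc}F=\pm r^r\Delta^g$.*

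*Proof.* Both claims are polynomial identities. For the first, we may therefore take $a,b,s$ to be indeterminates. From the definition of $F$,
$$
F(a+b)-s=(a+b)\prod_{j=1}^g(a^2+\omega_jab+b^2)=\prod_{j=0}^{r-1}(a+\zeta^jb)=a^r+b^r .
$$
Replacing $(a,b)$ by $(\zeta^ja,\zeta^{-j}b)$ changes neither $ab$ nor $a^r+b^r$. So the monic polynomial $F-\varepsilon$ vanishes at the $r$ distinct points $\zeta^ja+\zeta^{-j}b=a+b+\rho_j$. This proves (1).

For the second claim we may assume $z\ne0$. Take $a=b=w$ in (1), where $w^2=z$. Then $F-(s+2w^r)$ has the $g$ double roots $\omega_1w,\dots,\omega_gw$. The two choices of $w$ give different values $s+2w^r$, so together they give all $2g$ roots of $F'$. Hence
$$
\operatorname{disc}F=\pm r^r\prod_{F'(\xi)=0}F(\xi)=\pm r^r(s+2w^r)^g(s-2w^r)^g=\pm r^r\Delta^g.\qquad\blacksquare
$$

## 4. Proof of the Theorem

If $q\nmid r\Delta$, then $C$ has good reduction by Lemma 3. Assume from now on that $q\mid r\Delta$.

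Extend $v$ to $\overline{\mathbb Q}_q$, and write $\equiv$ for congruence modulo the maximal ideal. Let $M$ be either $\mathbb Q_q$ or $K_{\mathfrak q}=\mathbb Q_q(\omega_1)$, and let $e$ be its ramification index. Thus $e=g$ if $q=r$ and $M=K_{\mathfrak q}$, and $e=1$ otherwise. When $q=r$, recall that $\mathbb Q_r(\zeta)/\mathbb Q_r$ is totally and tamely ramified, with
$$
v(\zeta-1)=\frac1{r-1},\qquad \frac{\zeta^j-1}{\zeta-1}\equiv j .
$$

In each case below we choose $a,b$ with $ab=z$ and $a+b\in\mathbb Z_q$. We put $f(x)=F(x+a+b)\in\mathbb Z_q[x]$, so that $C\cong C_f$ over $\mathbb Q_q$. Let $\rho_j$ and $\varepsilon$ be as in (1), and put $d=v(\varepsilon)$. Lemma 1 with $m=ed$, together with the discriminant in Lemma 3, gives the following.

**(∗)** *If $r\nmid d$ and $v(\rho_j)>d/r$ for all $j$, then $F$ is irreducible over $M$ and*
$$
n(C/M)=r-1+e\sigma,\qquad\text{where}\quad\sigma=r\,v(r)+g\bigl(v(\Delta)-2d\bigr).
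$$

### Case 1: $q\mid\Delta$ and $q\mid s$

Then $q\mid z$, so (H) holds and $v(\Delta)=2v(s)$. Take $a=-b=\sqrt{-z}$. Then $\varepsilon=s$ and $d=v(s)$. By (H), $r\nmid d$ and
$$
v(\rho_j)\ge v(z)/2>d/r .
$$
So (∗) applies with $\sigma=r\,v(r)$. This gives **rows 2 and 5**.

### Case 2: $q\mid\Delta$ and $q\nmid s$

Then $z$ is a unit and $z\equiv\bigl(s/(2z^g)\bigr)^2$. By Hensel's lemma, $z=w^2$ for some $w\in\mathbb Z_q^\times$ with $w\equiv-s/(2z^g)$, that is, with $2w^r\equiv-s$. Take $a=b=w$. We have $\Delta=\varepsilon\,(s-2w^r)$, and $s-2w^r\equiv2s$ is a unit. So $d=v(\Delta)$. Also
$$
\rho_j=w(\omega_j-2)=w\,\zeta^{-j}(\zeta^j-1)^2 .
$$

Suppose first that $q\ne r$. Then $\zeta$ still has order $r$ in the residue field, so $\rho_j\equiv\rho_k$ if and only if $j=\pm k$ modulo $r$. Hence $f\equiv x\prod_{j=1}^g(x-\rho_j)^2$ is nodal, with $g$ double roots and the simple root $0$. Now (F3), and (R) with $\pi=1$, give **row 1**.

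Suppose next that $q=r$. Let $\pi=\omega_1-2=\zeta^{-1}(\zeta-1)^2$, a uniformizer of $N=\mathbb Q_r(\omega_1)\supseteq M$. Then $\rho_j/\pi$ is integral, and
$$
\rho_j/\pi\equiv wj^2,\qquad 2<v(\pi^r)=2+\tfrac1g<3 .
$$

- If $d\le2$, then $v(\rho_j)\ge v(\pi)>d/r$. So (∗) applies with $\sigma=r-gd$, which is $(r+1)/2$ for $d=1$ and $1$ for $d=2$. This gives **rows 6 and 7**.
- If $d\ge3$, then $\varepsilon/\pi^r\equiv0$, so $f_\pi\equiv x\prod_{j=1}^g(x-wj^2)^2$. Since $0,1^2,\dots,g^2$ are distinct modulo $r$, Lemma 2 and (R) apply. This gives **row 8**.

### Case 3: $q=r$ and $r\nmid\Delta$

Take $a,b$ to be the roots of $X^2+sX+z$. They are integral, and $a-b$ is a unit because $(a-b)^2=s^2-4z\equiv\Delta$. The integer $\varepsilon=F(-s)$ satisfies
$$
\varepsilon=a^r+b^r+s\equiv(a+b)^r+s=s-s^r\equiv0,
$$
so $1\le d\le\infty$. Let $\pi=\zeta-1$, a uniformizer of $N=\mathbb Q_r(\zeta)\supseteq M$. Then $\rho_j/\pi$ is integral, and
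$$
\rho_j/\pi\equiv j(a-b),\qquad 1<v(\pi^r)=1+\tfrac1{r-1}<2 .
$$

- If $d=1$, then $v(\rho_j)\ge v(\pi)>d/r$. So (∗) applies with $\sigma=r-2g=1$. This gives **row 4**.
- If $d\ge2$, then $\varepsilon/\pi^r\equiv0$, so $f_\pi\equiv\prod_{j=0}^{r-1}\bigl(x-j(a-b)\bigr)$. This reduction has $r$ distinct roots, one of which is $0$. Lemma 2 and (R) give **row 3**.

The three cases cover all odd primes $q\mid r\Delta$, so the Theorem is proved. $\blacksquare$
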